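\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\im}{\operatorname{im}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\map}{\dasharrow}
\newcommand{\wY}{\widetilde{Y}}

\begin{document}

\title[Two extremal contractions by linear algebra]{The extremal contractions
of Fano and of Semple and Tyrrell by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A birational morphism $\psi:V\to V'$ of smooth projective varieties is an
{\it elementary extremal contraction} when $-K_V$ is $\psi$-ample and
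$\Pic(V)/\psi^*\Pic(V')\simeq\mathbb Z$. From dimension 4 on, the non-trivial
fibers of such a morphism can have different dimensions. Alzati and Russo
\cite{AR} exhibited this behaviour in classical constructions, over fields of
any characteristic. Their central result, \cite[Theorem 4.1]{AR}, extends a
theorem of Fano \cite{Fano} to every smooth cubic fourfold through a quintic
del Pezzo surface: the blow-up of the cubic along the surface contracts onto
$\p^4$, with a normal surface of degree 9 and genus 8 as fundamental locus.

We give a short proof of this theorem. The proof in \cite{AR} relies on
Danilov's factorization theorem and on results of Vermeire and of Ein and
Shepherd-Barron. It reaches the fundamental locus by liaison with a surface of
degree 7, which has to be proved smooth and whose resolution is then taken from
the literature. None of this is needed here. We write the blow-up of the cubic
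as a system of linear equations $B(y)x=0$, $y\in\p^4$, which locally has one
more unknown than equations. Cramer's rule gives the inverse map and the
resolution of the fundamental locus. The singularities of that locus are then
found by applying the Jacobian criterion to the blow-up, which we know to be
smooth.

The closest earlier work is that of Bernardara, Fatighenti, Manivel and Tanturri
\cite[Section 4]{BFMT}. They study the same subvariety of $\p^5\times\p^4$ for
a general cubic over $\mathbb C$, and they identify the blown-up K3 surface. The
argument below treats all smooth cubics and all characteristics together. In
particular it covers the cubics giving two dimensional fibers, which are the
purpose of \cite{AR}. Several of its ingredients are known. Bilinear equations
for graphs are used in \cite{HKS} and in \cite{AR}, whose determinantal examples
are our model. Part (i) of proposition \ref{cramer} is a form of a classical
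lemma, see \cite[Lemma 2.1]{Ku}, and the condition in part (ii) is the
1-genericity of \cite{Ei1}. The bordered matrix of section 2 and its K3 surface
come from \cite{BD} and \cite[Proposition 9.2]{Be}. The passage from this
surface to $\p^4$ is described in \cite{BFMT}, following Aure and Ranestad.

Section 1 contains the linear algebra, and section 2 completes the proof of
Fano's theorem. Section 3 is independent of section 2. There the same method
gives the other principal result of \cite{AR}, theorem 5.1, on the Cremona
transformation of Semple and Tyrrell \cite{ST}. We do not discuss the remaining
examples of \cite{AR}.

\section{Notation and a preliminary result}

We consider two situations. In the first, $Y\subset\p^5$ is a smooth cubic
hypersurface and $(r,n)=(5,4)$. In the second, $Y=\p^6$ and $(r,n)=(6,6)$. In
both, $X\subset Y$ is a smooth, geometrically irreducible, non-degenerate
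surface, defined as a subscheme of $\p^r$ by quadrics $q=(q_0,\ldots,q_n)$.
These give a map $\phi:Y\map\p^n$, and the closure of its graph is the smooth
$n$-fold
$$\wY=Bl_X(Y)\subset\p^r\times\p^n.$$
Let $\psi:\wY\to\p^n$ be the projection. When $\psi$ is birational, $Z$ denotes
the base scheme of $\phi^{-1}$.

The ground field $k$ is arbitrary. Assertions about points, fibers and general
choices refer to $\overline k$. The formation of $\wY$, $\psi$ and $Z$ commutes
with field extension, so in the proofs we take $k=\overline k$.

\begin{Remark}\label{picard}
Let $H_1,H_2$ be the two hyperplane classes on $\wY$ and let $E$ be the
exceptional divisor over $X$, so that $H_2=2H_1-E$. Over any field $H_1$ and $E$
are a basis of $\Pic(\wY)$; for the cubic this is the Grothendieck--Lefschetz
theorem. Hence $\Pic(\wY)/\mathbb ZH_2\simeq\mathbb Z$. The class $-K_{\wY}$
equals $H_1+H_2$ in the first situation and $H_1+3H_2$ in the second, so it is
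ample. Thus $\psi$ is an elementary extremal contraction as soon as it is
birational. It then has at most one exceptional prime divisor, because such
divisors are independent modulo $H_2$.
\end{Remark}

\begin{Remark}\label{linear}
Let $L\subset\p^r$ be a linear space of positive dimension on which all the
values of $q$ are multiples of one vector $y\ne0$. Then $q_{|L}=\gamma y$ for a
quadratic form $\gamma$, and $L\cap X=V(\gamma)$. Since $X$ contains no plane
and no quadric surface, $L$ is either a secant line or the plane of a conic of
$X$. Here and below, tangent lines and lines lying on $X$ count as secant lines.
Conversely, $\phi$ is constant on every plane of $Y$ spanned by a conic of $X$.
\end{Remark}

We use the Hilbert--Burch theorem \cite[Theorem 20.15]{Ei2} in the following
form. Let $B:\O^{r+1}\to\F$ be a map to a bundle of rank $r$ on a smooth
variety, and suppose that its maximal minors define a scheme $D$ of codimension
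at least 2. Then $D$ is empty or Cohen--Macaulay of pure codimension 2, and
there is an exact sequence
\begin{equation}\label{HB}
0\to\F^\vee\to\O^{r+1}\to\I_D\otimes\det\F\to0.
\end{equation}

Suppose that $\dim\ker B(y)=c+1$. Near $y$, row and column operations reduce $B$
to the direct sum of an identity matrix and a $c\times(c+1)$ matrix $M$
vanishing at $y$. The maximal minors of $M$ define $D$ locally. We write $M_1$
for the linear part of $M$, whose entries lie in the cotangent space at $y$.

\begin{Proposition}\label{cramer}
Let $\F$ be a bundle of rank $r$ on an open set $P\subseteq\p^n$, let
$B:\O_P^{r+1}\to\F$, and let $\Gamma\subset\p^r\times P$ be the scheme
$B(y)x=0$. Assume that, after removing a closed subset of dimension less than
$n$, the scheme $\Gamma$ becomes a non-empty open subscheme of $\wY$. Then:
\begin{enumerate}
\item[(i)] $\Gamma=\psi^{-1}(P)$, and $\psi$ is birational and is the blow-up of
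$Z$. On $P$ the maximal minors of $B$ give $\phi^{-1}$ and define $Z$. If
non-empty, $Z\cap P$ is irreducible and Cohen--Macaulay of codimension 2.
\item[(ii)] At every $y\in Z\cap P$ we have $\xi^tM_1x\neq0$ for all non-zero
$\xi\in k^c$, $x\in k^{c+1}$.
\item[(iii)] The fiber over a smooth point of $Z\cap P$ is a secant line to $X$.
The fiber over a singular point is the plane of a conic of $X$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The scheme $\Gamma$ has dimension $n$ and is locally given by $r$ equations in a
smooth variety of dimension $r+n$. So it has pure dimension and no embedded
components, and the hypothesis forces $\Gamma=\psi^{-1}(P)$.

The fibers over $P$ are the non-empty linear spaces $\p(\ker B(y))$. Since
$\Gamma$ is irreducible of dimension $n$, they are reduced points outside a set
of codimension at least 2. By Cramer's rule the minors give $\phi^{-1}$. They
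have no common divisor, so they define $Z\cap P$, and Hilbert--Burch applies.
Each component of $Z\cap P$ is the image of an exceptional divisor, so there is
at most one by remark \ref{picard}. Finally $\wY$ is the closure of the graph of
$\phi^{-1}$, that is $Bl_Z(\p^n)$. This proves (i).

Near the fiber over $y$, the variety $\Gamma$ is given in $\p^c\times P$ by the
$c$ equations $Mx=0$. Their differentials at $(x,y)$ are the entries of $M_1x$.
These are independent because $\Gamma$ is smooth, which is (ii).

If $c=1$, then (ii) says that the two entries of $M$ have independent
differentials, so $Z$ is smooth at $y$. If $c\geq2$, all the minors vanish to
order at least 2, so $Z$ is singular at $y$. Now (iii) follows from remark
\ref{linear}.
\end{proof}

\section{Fano's contraction from a cubic fourfold through a quintic del Pezzo
surface onto $\p^4$}

\begin{Theorem}[\cite{Fano}, {\cite[Theorem 4.1]{AR}}]\label{fano}
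Let $X\subset Y\subset\p^5$ be a smooth quintic del Pezzo surface and a smooth
cubic hypersurface over a field $k$.
\begin{enumerate}
\item[(a)] The quadrics through $X$ define a birational elementary extremal
contraction $\psi:Bl_X(Y)\to\p^4$. The inverse map is given by the quartics
through a normal surface $Z$ of degree 9 and sectional genus 8, and $\psi$ is
the blow-up of $Z$.
\item[(b)] The fibers over the finitely many singular points of $Z$ are exactly
the planes of $Y$ spanned by conics of $X$.
\item[(c)] For a general $Y$ through $X$, the surface $Z$ is smooth and is the
blow-up at five points of a general K3 surface of degree 14 and genus 8.
\item[(d)] The plane of any smooth conic of $X$ lies on a smooth cubic through
$X$. For such a cubic, $\psi$ has isolated two dimensional fibers isomorphic to
$\p^2$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
In (c), a general K3 surface of genus 8 means a general linear section
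$\G(1,5)\cap\p^8$. In characteristic zero this is the general point of the
moduli space, by \cite{Mu}. In (d), the cubic can be taken over $k$ whenever $k$
is infinite and the conic is defined over $k$.
\end{Remark}

We start from the standard equations of $X$, valid in every characteristic (see
\cite{BE} and \cite{Xie}). The surface is a linear section of $\G(1,4)$, and its
homogeneous ideal is generated by the signed $4\times4$ Pfaffians
$q=(q_0,\ldots,q_4)^t$ of an alternating $5\times5$ matrix $A(x)$ of linear
forms.

Outside $X$ the kernel of $A(x)$ is spanned by $q(x)$. At $x\in X$ the
differential $dq_x$ has rank 3. Therefore $A(x)$ is not zero, and so it has rank
2. Differentiating $Aq=0$ we get
\begin{equation}\label{kernel}
\ker A(x)=\im dq_x\qquad(x\in X).
\end{equation}

Write the equation of $Y$ as $l\cdot q=0$, with $l$ a column of linear forms,
and put
$$\widehat A(x)=\begin{pmatrix}A(x)&l(x)\\-l(x)^t&0\end{pmatrix},\qquad
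\widehat y=\begin{pmatrix}y\\0\end{pmatrix},\qquad
B(y)x=\widehat A(x)\,\widehat y .$$
Since $\widehat y^{\,t}\widehat A(x)\widehat y=0$, the map $B$ takes its values
in the bundle
$$\F=\ker\bigl(\widehat y^{\,t}:\O_{\p^4}(1)^6\to\O_{\p^4}(2)\bigr),$$
which has rank 5 and determinant $\O(4)$.

\begin{proof}[Proof of (a) and (b)]
The equations of $\Gamma$ are $A(x)y=0$ and $l(x)\cdot y=0$. Over
$\p^5\setminus X$ they define the graph of $\phi$ on $Y\setminus X$. For
$x\in X$ we have $l(x)\cdot dq_x\neq0$, because $Y$ is smooth. By \eqref{kernel}
the solutions $y$ then form a line. So the part of $\Gamma$ over $X$ has
dimension 3, and proposition \ref{cramer} applies with $P=\p^4$. By remark
\ref{picard}, $\psi$ is an elementary extremal contraction.

Sequence \eqref{HB} and the definition of $\F$ give the resolution
$$0\to\O(-6)\to\O(-5)^6\to\O(-4)^6\to\I_Z\to0 .$$
Hence $\phi^{-1}$ is given by the complete system of quartics through $Z$, and
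$\chi(\O_Z(t))=\frac12(9t^2-5t)+2$. So $Z$ has degree 9 and sectional genus 8.

The fibers are described by proposition \ref{cramer} (iii) and remark
\ref{linear}. At a singular point $y$ of $Z$ the matrix $M_1$ gives a linear map
from $k^2\otimes k^3$ to the cotangent space of $\p^4$. By (ii) its
projectivized kernel misses the Segre threefold in $\p^5$, so the map has rank
at least 4. Thus the entries of $M$ generate the maximal ideal of $y$, and no
nearby fiber is a plane. Therefore $Z$ is an irreducible Cohen--Macaulay surface
with finitely many singular points, and so it is normal.
\end{proof}

For (c) we first check that fixing $X$ imposes no condition on $\widehat A$.

\begin{Lemma}\label{orbit}
A general alternating $5\times5$ matrix $A'$ of linear forms on $\p^5$ is
obtained from $A$ by a change of coordinates and a congruence $A\mapsto g^tAg$.
\end{Lemma}

\begin{proof}
By Bertini's theorem $A'$ defines a smooth quintic del Pezzo surface. All these
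surfaces are projectively equivalent, being anticanonical models of the plane
blown up at a projective frame. So we may assume that $A'$ defines $X$ and,
after a congruence, that its vector of Pfaffians is a multiple of $q$. By
\eqref{kernel} the forms $A(x)$ and $A'(x)$, of rank 2, have the same kernel for
every $x\in X$. Hence they are proportional. The ratio is a regular function on
$X$, so it is constant, and $X$ spans $\p^5$.
\end{proof}

\begin{proof}[Proof of (c)]
Let $S\subset\G(1,5)$ be the scheme of 2-dimensional subspaces $U\subset k^6$
isotropic for all the forms $\widehat A(x)$. Let $S_0\subset S$ be the subscheme
where $U\subset k^5\oplus0$. Each of them is cut out by six hyperplanes, on
$\G(1,5)$ and on $\G(1,4)$ respectively. For general $l$, lemma \ref{orbit}
allows us to regard these hyperplanes as general. By Bertini's theorem and
adjunction, $S$ is then a smooth K3 surface of degree $\deg\G(1,5)=14$, and
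$S_0$ consists of $\deg\G(1,4)=5$ reduced points. Moreover $S$ contains no line,
since the lines of $\G(1,5)$ depend on 11 parameters and each imposes 12
conditions.

Consider the incidence scheme
$$T=\{(y,U)\in\p^4\times S\;:\;\widehat y\in U\}.$$
In the tautological $\p^1$-bundle over $S$ it is the zero scheme of the last
coordinate of $k^6$. Locally this equation reads $f_0e_0+f_1e_1=0$, where
$(e_0:e_1)$ are fiber coordinates and $f_0,f_1$ define $S_0$. So
$T=Bl_{S_0}(S)$.

On the other hand, write $U=\langle\widehat y,\xi\rangle$, with $\xi$ in the
fiber $k^6/\langle\widehat y\rangle$ of $\F^\vee$. The condition $U\in S$
becomes $\xi^tB(y)=0$. The fibers of $T\to\p^4$ are therefore linear spaces
contained in $S$, hence at most points. So $B$ has corank at most 1 and $Z$ is
smooth. Near a point of $Z$ the equations $\xi^tB=0$ determine $\xi$ up to a
scalar and reduce to $M=0$. Thus $T\simeq Z$.
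\end{proof}

\begin{proof}[Proof of (d)]
Let $\Pi$ be the plane of the conic. After a congruence, $q_1,\ldots,q_4$ vanish
on $\Pi$. Their common zeros outside $X$ lie in the linear space
$A(x)(1,0,0,0,0)^t=0$, which equals $\Pi$ by remark \ref{linear}. Consider the
cubics $\sum l_iq_i$ with $l_0$ vanishing on $\Pi$. They all contain
$X\cup\Pi$. The table shows how many linear conditions, at least, are imposed by
a singularity at $x$, and which terms supply them.
$$\begin{array}{l|cccc}
x\text{ lies in}&\p^5\setminus(X\cup\Pi)&X\setminus\Pi&\Pi\setminus X&X\cap\Pi\\
\hline
\text{dimension}&5&2&2&1\\
\text{conditions}&6&3&3&2\\
\text{terms}&l_iq_i,\ i\geq1,\ q_i(x)\neq0&\sum_{i\ge0}l_i\,dq_i&q_0\,dl_0&
\sum_{i\geq1}l_i\,dq_i
\end{array}$$
In each column the number of conditions exceeds the dimension, so the general
cubic of the system is smooth. The last assertion follows from (b).
\end{proof}

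\section{The contraction of Semple and Tyrrell onto $\p^6$}

Let $\Sigma=\{p_1,\ldots,p_8\}\subset\p^2$ be in general position. By this we
mean only that no three of the points are on a line and no six are on a conic.
The quartics through $\Sigma$ embed $Bl_\Sigma(\p^2)$ as an octic surface
$X\subset\p^6$. The line $\langle p_i,p_j\rangle$ becomes a conic $C_{ij}$,
spanning a plane $\Pi_{ij}$.

\begin{Theorem}[\cite{ST}, {\cite[Theorem 5.1]{AR}}]\label{semple}
The quadrics through $X$ define a Cremona transformation $\phi$ of type $(2,4)$
with base scheme $X$. The morphism $\psi:Bl_X(\p^6)\to\p^6$ is an elementary
extremal contraction, and it is the blow-up of an integral fourfold $Z$ of
degree 8. Moreover:
\begin{enumerate}
\item[(a)] The singular locus of $Z$ consists of 28 isolated triple points
$p_{ij}$ and of a smooth quadric surface $Q$ of double points. The tangent cone
at $p_{ij}$ is the cone over the Segre threefold $\p^1\times\p^2$.
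\item[(b)] The fiber of $\psi$ is a secant line over a smooth point of $Z$, the
plane $\Pi_{ij}$ over $p_{ij}$, and a quadric surface over a point of $Q$.
\item[(c)] Two general quartics through $Z$ link it to the projection of
$\nu_2(\p^4)$ from the $\p^7$ spanned by eight of its points. These points are
in linearly general position in $\p^4$, and they are general if $\Sigma$ is.
\end{enumerate}
\end{Theorem}

We first write down, in vector notation, the equations of $X$ found in
\cite{ST} and \cite{HKS}. The set $\Sigma$ imposes independent conditions on
cubics \cite[V.4]{Ha}, and every cubic through it is irreducible. Its ideal is
therefore generated by two coprime cubics $f,g$ and a quartic $h$. By
Hilbert--Burch these are the signed minors of a matrix
$$N(z)=\begin{pmatrix}\alpha_1&\alpha_2&\alpha_3\\
\beta_1&\beta_2&\beta_3\end{pmatrix},$$
whose first two columns are quadratic and whose last column is linear in
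$z=(z_1,z_2,z_3)$. Irreducibility of the cubics has the following consequence,
which persists under row and column operations:
\begin{equation}\label{coprime}
\alpha_3,\beta_3\text{ are independent},\qquad\alpha_3\nmid\alpha_1,\qquad
\beta_3\nmid\beta_1 .
\end{equation}

Take coordinates $x=(u,v,t)\in k^3\times k^3\times k$ in which the embedding is
$z\mapsto(fz,gz,h)$. Choose triples $a(x),b(x)$ of linear forms such that
$$a(\lambda z,\mu z,t)\cdot z=\lambda\alpha_1+\mu\alpha_2+t\alpha_3,\qquad
b(\lambda z,\mu z,t)\cdot z=\lambda\beta_1+\mu\beta_2+t\beta_3 .$$

\begin{Lemma}
The scheme $X$ is defined by the seven quadrics $u\times v$, $a\cdot u$,
$a\cdot v$, $b\cdot u$, $b\cdot v$.
\end{Lemma}

\begin{proof}
The first three define a cone $W$ over the Segre threefold. Its vertex
$o=(0,0,1)$ is the point of $X$ given by the ninth base point of
$\langle f,g\rangle$. On $W\setminus o$ we have $(u,v)=(\lambda z,\mu z)$ with
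$(\lambda,\mu)\neq0$, and the other four equations reduce to
$N(z)(\lambda,\mu,t)^t=0$. Outside $\Sigma$ this says
$(\lambda:\mu:t)=(f:g:h)$. Near $p_i$ the matrix $N$ reduces to the direct sum
of $(1)$ and a row of local coordinates, so we get the equation of the blow-up.
At $o$ the linear parts $\alpha_3(u),\alpha_3(v),\beta_3(u),\beta_3(v)$ are
independent, so the quadrics define $X$ there too.
\end{proof}

On the target $\p^6$ we use coordinates $y=(w,\sigma)$, with $\sigma=(s_{ij})$,
in which $\phi$ is
$$w=u\times v,\qquad
\sigma=\begin{pmatrix}a\cdot u&a\cdot v\\b\cdot u&b\cdot v\end{pmatrix}.$$
Put $\Lambda=V(w)\simeq\p^3$, $Q=V(w,\det\sigma)$ and $P=\p^6\setminus\Lambda$.
By the formula for the double cross product, $\wY$ satisfies the eight bilinear
equations
\begin{equation}\label{eight}
u\cdot w=v\cdot w=0,\qquad a\times w=s_{12}u-s_{11}v,\qquad
b\times w=s_{22}u-s_{21}v .
\end{equation}
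The scalar product of either vector equation with $w$ is a combination of the
first two equations. These two relations form a map $\O(1)^8\to\O(2)^2$ which is
surjective on $P$. Its kernel on $P$ is a bundle $\F$ of rank 6 and determinant
$\O(4)$, and \eqref{eight} defines $B:\O_P^7\to\F$.

\begin{Lemma}\label{resolution}
Proposition \ref{cramer} applies to $B$. We have $Z\cap\Lambda=Q$ as sets, and
the fibers over $Q$ are quadric surfaces. The scheme $Z$ is an integral fourfold
of degree 8, with resolution
\begin{equation}\label{res}
0\to\O(-6)^2\to\O(-5)^8\to\O(-4)^7\to\I_Z\to0 .
\end{equation}
\end{Lemma}

\begin{proof}
We solve \eqref{eight} for $y$, with $w\neq0$. If $x\notin W$, then $u$ and $v$
are independent, and this linear system has the single solution $y=\phi(x)$. If
$x=o$, there is no solution, since $a(o)$ and $b(o)$ are independent. Let
$x=(\lambda z,\mu z,t)\neq o$. Then $z\cdot w=0$ and
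$0=z\times(a\times w)=-(a\cdot z)w$, and likewise for $b$, so that $x\in X$. In
this case there is one condition on $w$ and one on each row of $\sigma$. The
part of $\Gamma$ over $W$ thus has dimension at most $2+3$, and the proposition
applies.

The minors of $B$ extend across $\Lambda$ to seven quartics $G=(G_u,G_v,G_t)$,
which give $\phi^{-1}$ and define $Z$. Since $\psi$ is birational,
$h^0(\I_X(2))=h^0(H_2)=7$. So our quadrics are a basis of $H^0(\I_X(2))$, and
other choices of $z,N,a,b$ only change coordinates.

Now let $y=(0,\sigma)\in\Lambda$. If $\det\sigma\neq0$, then \eqref{eight} gives
$x=o$, and $y\notin Z$ by Zariski's main theorem. Otherwise, after operations on
the rows and on the first two columns of $N$, we may suppose that $s_{11}$ is
the only non-zero coordinate of $y$. On the fiber we then have $v=0$ and
$b\cdot u=\beta_1(u)+t\beta_3(u)=0$. By \eqref{coprime} this is an irreducible
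quadric surface on which $a\cdot u$ is not identically zero. So $\phi$ maps it
to $y$, and it is the whole fiber.

The quartics, the equations \eqref{eight} and their two relations form a complex
$$0\to\O(-6)^2\to\O(-5)^8\to\O(-4)^7\to\O$$
on $\p^6$, which is exact on $P$ by \eqref{HB}. On a smooth variety, a complex
of bundles $0\to F_3\to F_2\to F_1\to F_0$ which is exact outside codimension 3
is exact \cite[Section 20.3]{Ei2}. This gives \eqref{res}, and hence $\deg Z=8$.
By the Auslander--Buchsbaum formula the associated points of $Z$ have
codimension at most 3 in $\p^6$, so none of them lies in $Q$. Finally $Z\cap P$
is irreducible and Cohen--Macaulay. It is generically smooth by proposition
\ref{cramer} (iii), because $\dim\psi^{-1}(Z)\leq5$. Hence $Z$ is integral.
\end{proof}

\begin{Lemma}\label{triple}
The singular points of $Z\cap P$ are the 28 points $p_{ij}=\phi(\Pi_{ij})$. Near
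each of them, $Z$ is defined by the maximal minors of a $2\times3$ matrix of
local coordinates.
\end{Lemma}

\begin{proof}
The fiber over a singular point $(w,\sigma)\in P$ is the plane of a conic of
$X$. On $X\setminus o$ the equations $u\cdot w=v\cdot w=0$ define the total
transform of the line $w\cdot z=0$. This is the reduced union of an irreducible
curve of degree $4-m$ and of $m\leq2$ disjoint lines. So the conic is one of the
$C_{ij}$.

Conversely, let $p_i=(1:0:0)$ and $p_j=(0:1:0)$. At each of these points a
non-trivial combination of the rows of $N$ vanishes. The two combinations are
independent. Indeed, if the first row vanished at both points, then $\alpha_3$
would be a multiple of $z_3$, and $\alpha_1,\alpha_2$ would be multiples of
$z_1z_2$ modulo $z_3$. A column operation would then contradict \eqref{coprime}.
So we may suppose that the first row vanishes at $p_i$ and the second at $p_j$,
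and we can choose $a_1=b_2=0$.

In the chart $w_3=1$ the third components of the vector equations in
\eqref{eight} are redundant. Two of the remaining six equations are
$$a_3w_1-s_{12}u_2+s_{11}v_2=0,\qquad b_3w_2+s_{22}u_1-s_{21}v_1=0 .$$
Both vanish identically at the origin of the chart. The fiber there is thus a
plane, necessarily $\Pi_{ij}$, and the rows of $M_1$ are these two equations
restricted to it. The first row involves only $w_1,s_{11},s_{12}$, and the
second only $w_2,s_{21},s_{22}$. By proposition \ref{cramer} (ii) the entries of
each row are independent. Hence all six are.
\end{proof}

\begin{Lemma}\label{double}
Every point $y\in Q$ has multiplicity 2 on $Z$.
\end{Lemma}

\begin{proof}
As before, let $s_{11}=1$ be the only non-zero coordinate of $y$. By
\eqref{coprime}, a column operation and a choice of $z$ give $\beta_3=z_3$ and
$\beta_1=z_1(z_1+\kappa z_2)$, with $\kappa\in\{0,1\}$. So we can take
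$b(u,0,t)=(u_1+\kappa u_2,0,t)$.

On $\Lambda$ the quartic $G_t$ vanishes exactly along $Q$, so it is a non-zero
multiple of $(\det\sigma)^2$. The least order $d$ of the seven quartics at $y$
is therefore at most 2. Let $(\bar u,\bar v,\bar t)$ be their terms of degree
$d$, and put $s=s_{22}$. Since $x=G$ satisfies \eqref{eight} identically, the
lowest terms give $\bar v=0$ and $b(\bar u,0,\bar t)\times w=s\bar u$, that is
$$s\bar u_1=-\bar tw_2,\qquad
s\bar u_2=\bar tw_1-(\bar u_1+\kappa\bar u_2)w_3,\qquad
s\bar u_3=(\bar u_1+\kappa\bar u_2)w_2 .$$
Up to a common factor the only solution $(\bar t,\bar u_1,\bar u_2,\bar u_3)$ is
$$\bigl(s(s+\kappa w_3),\ -w_2(s+\kappa w_3),\ sw_1+w_2w_3,\
w_2(\kappa w_1-w_2)\bigr).$$
These quadrics are coprime, so $d=2$ and they are initial forms of elements of
$\I_Z$. In the $\p^3$ with coordinates $(s:w)$ they define two skew lines if
$\kappa=1$, and a double line if $\kappa=0$. Thus the tangent cone of $Z$ lies
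in a cone of dimension 4 and degree 2, and the multiplicity is at most 2. It is
not 1, because a point of multiplicity one on a variety is smooth, whereas
$d=2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{semple}]
By remark \ref{picard}, proposition \ref{cramer} and the preceding lemmas, only
(c) remains. Two general quartics through $Z$ correspond to a general
$L\simeq\p^4$ in the source. They cut out $Z$ at its generic point, and outside
$Z$ they cut out $Z'=\overline{\phi(L)}$. A complete intersection has no
embedded components, so theirs is $Z\cup Z'$.

The space $L$ meets $X$ transversally in eight points. They are in linearly
general position, as is the general hyperplane section of any smooth irreducible
non-degenerate curve in $\p^5$, in every characteristic \cite{Ra}. Since $X$ is
non-degenerate and linearly normal, with $H^1(\O_X)=0$, the Koszul sequence
$$0\to\I_X\to\I_X(1)^2\to\I_X(2)\to\I_{X\cap L,L}(2)\to0$$
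shows that the seven quadrics restrict to a basis of the quadrics through
$X\cap L$. As $15-7=8$, the points span a $\p^7$ on $\nu_2(L)$, and $Z'$ is the
projection from it.

In the plane, $X\cap L$ is the set $\Sigma'$ residual to $\Sigma$ in the base
locus of a pencil of quartics. The pairs $(\Sigma,\Sigma')$ form an irreducible
family which is symmetric in the two sets, so $\Sigma'$ is general when $\Sigma$
is. By the Cayley--Bacharach theorem, the values of quintics at the sixteen
points satisfy a linear relation with non-zero coefficients. Applied to the
product of a linear form and a quartic through $\Sigma$, this relation says that
$X\cap L\subset L$ is the Gale transform of $\Sigma'\subset\p^2$ (see
\cite{EP}). Hence $X\cap L$ is general too.
\end{proof}

\begin{Remark}
Weaker conditions on $\Sigma$ are mentioned in \cite{AR} when the embedding is
introduced. They do not suffice for the theorem. If six of the points lie on a
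conic, the line through the other two is a component of a cubic of the pencil.
The corresponding plane then lies in $W$ and is mapped into $Q$.
\end{Remark}

\begin{thebibliography}{BFMT}

\bibitem[AR]{AR} A. Alzati, F. Russo, {\it Some extremal contractions between
smooth varieties arising from projective geometry}, arXiv:math/0406596.

\bibitem[Be]{Be} A. Beauville, {\it Determinantal hypersurfaces}, Michigan Math.
J. {\bf 48} (2000), 39--64.

\bibitem[BD]{BD} A. Beauville, R. Donagi, {\it La vari\'et\'e des droites d'une
hypersurface cubique de dimension 4}, C. R. Acad. Sci. Paris {\bf 301} (1985),
703--706.

\bibitem[BFMT]{BFMT} M. Bernardara, E. Fatighenti, L. Manivel, F. Tanturri,
{\it Fano fourfolds of K3 type}, arXiv:2111.13030.

\bibitem[BE]{BE} D. Buchsbaum, D. Eisenbud, {\it Algebra structures for finite
free resolutions, and some structure theorems for ideals of codimension 3},
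Amer. J. Math. {\bf 99} (1977), 447--485.

\bibitem[Ei1]{Ei1} D. Eisenbud, {\it Linear sections of determinantal
varieties}, Amer. J. Math. {\bf 110} (1988), 541--575.

\bibitem[Ei2]{Ei2} D. Eisenbud, {\it Commutative algebra with a view toward
algebraic geometry}, Springer, 1995.

\bibitem[EP]{EP} D. Eisenbud, S. Popescu, {\it The projective geometry of the
Gale transform}, J. Algebra {\bf 230} (2000), 127--173.

\bibitem[Fa]{Fano} G. Fano, {\it Sulle forme cubiche dello spazio a cinque
dimensioni contenenti rigate razionali del $4^\circ$ ordine}, Comment. Math.
Helv. {\bf 15} (1943), 71--80.

\bibitem[Ha]{Ha} R. Hartshorne, {\it Algebraic geometry}, Springer, 1977.

\bibitem[HKS]{HKS} K. Hulek, S. Katz, F.-O. Schreyer, {\it Cremona
transformations and syzygies}, Math. Z. {\bf 209} (1992), 419--443.

\bibitem[Ku]{Ku} A. Kuznetsov, {\it K\"uchle fivefolds of type c5},
arXiv:1603.03161.

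\bibitem[Mu]{Mu} S. Mukai, {\it Curves, K3 surfaces and Fano 3-folds of genus
$\leq10$}, in Algebraic geometry and commutative algebra I, Kinokuniya, 1988,
357--377.

\bibitem[Ra]{Ra} J. Rathmann, {\it The uniform position principle for curves in
characteristic $p$}, Math. Ann. {\bf 276} (1987), 565--579.

\bibitem[ST]{ST} J. G. Semple, J. A. Tyrrell, {\it The $T_{2,4}$ of $S_6$ defined
by a rational surface ${}^3F^8$}, Proc. London Math. Soc. {\bf 20} (1970),
205--221.

\bibitem[Xi]{Xie} F. Xie, {\it Derived categories of quintic del Pezzo
fibrations}, arXiv:1910.09238.

\end{thebibliography}

\end{document}
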